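# Bounded signature sums: a short proof of the Cochran–Davis theorem on derivatives of slice knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran and Davis proved that if zero surgery on a knot $J$ bounds a non-degenerate $1.5$-null-bordism, then the signature function of $J$ either vanishes or satisfies an equation $\sigma_J(\omega^\ell)=g(\omega^b)-g(\omega^a)$. We give a short proof that needs no noncommutative algebra and no regularity theory for $\rho$-invariants. It also gives more: $g$ is an explicit integer-valued step function, and $\ell=1$ when $a$ and $b$ are coprime.

## 1. Introduction

### Definitions

Manifolds are smooth, oriented and, apart from covering spaces, compact. Let $M_J$ be zero surgery on a knot $J$. Let $\sigma_J$ be the Levine–Tristram signature function, averaged at its jumps, and put
$$s(x)=\sigma_J(e^{2\pi i x}).$$
This is an even, $1$-periodic, integer-valued step function. It vanishes near $0$, and it jumps only where $e^{2\pi ix}$ is a root of the Alexander polynomial.

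If $H_1(V)\cong\mathbb Z$, let $\widetilde V$ be the infinite cyclic cover, $t$ a generator of its deck group, and $\mathcal A(V)=H_1(\widetilde V;\mathbb Q)$. A *$1.5$-system* in a connected $4$-manifold $V$ with $H_1(V)\cong \mathbb Z$ is a family of closed connected surfaces $L_1,D_1,\dots,L_k,D_k$ in its interior such that:

- they are disjoint, except that $L_j$ meets $D_j$ transversely in one point, and $L_j\cdot L_j=0$;
- they form a basis of $H_2(V;\mathbb Q)/H_2(\partial V;\mathbb Q)$;
- they lift to $\widetilde V$, and all loops in the lifts of the $L_j$ vanish in $\mathcal A(V)$.

Suppose that $V$ has a $1.5$-system and $\partial V=M_J$. Then $V$ is a *$1.5$-solution* if $H_1(M_J)\to H_1(V)$ is an isomorphism, and a *$1.5$-null-bordism* if this map is zero. These definitions include the integral ones of [COT1] and [CD]. A slice disc exterior is a $1.5$-solution with $k=0$.

In a null-bordism, a lift of the meridian of $J$ defines a class $\mu\in\mathcal A(V)$. The null-bordism is *non-degenerate* if $\mu\ne0$.

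### Previous results

A *derivative* of a genus one knot $K$ is a non-separating simple closed curve $J$ of self-linking zero on a genus one Seifert surface. Suppose that $K$ is slice and $\Delta_K\neq1$. Cooper [Co] found finite sums of values of $\sigma_J$ that vanish for some derivative $J$. Cochran, Orr and Teichner [COT2, Theorem 5.2] obtained $\int\sigma_J=0$ assuming only $1.5$-solvability. Gilmer and Livingston [GL] observed that differences of cables satisfy Cooper's conditions, and Cochran and Davis [CD1] showed that such derivatives occur.

Using the null-bordisms of Cochran, Harvey and Leidy [CHL], Cochran and Davis then proved the following theorem. Their obstructions for genus one knots and for doubling operators both follow from it.

**Theorem 1** ([CD, Theorem 4.2]). *Let $V$ be a non-degenerate $1.5$-null-bordism for $J$, and let $\delta$ be an irreducible factor of the annihilator of $\mu$.*

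1. *If $\delta$ divides no binomial $a't^q-b'$ with $a',b',q$ nonzero integers, then $\sigma_J=0$.*
2. *Suppose that $\delta$ divides $a't^q-b'$, with $q\ge1$ as small as possible. Then there are an integer $\ell\ne0$ and a real function $g$ on the circle such that*
$$\sigma_J(\omega^\ell)=g(\omega^{b'})-g(\omega^{a'})\quad\text{for all }\omega.$$
*The function $g$ is continuous except for jumps at finitely many algebraic numbers.*

Minimality of $q$ is omitted from the statement in [CD]. It is assumed in the proof there, through Lemma 4.5(2), and it cannot be dropped (Remark 4).

The only earlier proof I know is the original one. It computes homology over the skew field of a metabelian group, using Strebel's theorem, and transfers the result to a cut-open copy of $V$. It then chooses an integral model for a primary summand of $\mathcal A(V)$ and derives a multivariable functional equation for $\rho$-invariants. Fourier analysis reduces that equation to one variable, and Levine's stratification theorem for $\rho$-invariants gives the regularity of $g$.

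### What is new

We replace the exact functional equation by an inequality. A piece of $\widetilde V$ of length $N$ has bounded first Betti number, and it follows that the sums of $s$ along orbits of $t$ are bounded (Section 2). Orthogonality and a geometric series then finish the proof (Section 3).

Since bounded errors are allowed, we need no skew fields and no Strebel theorem. Since $g$ is built directly from $s$, we need no regularity theorem. No result of [CD] is used. The argument proves the following sharper form of Theorem 1.

**Theorem 2.** *Let $V$ be a non-degenerate $1.5$-null-bordism for $J$, and suppose that $\sigma_J\neq0$. Then there is a least $p\ge1$ with $t^p\mu\in\mathbb Q\mu$. After replacing $t$ by $t^{-1}$ if necessary, $t^p\mu=\pm\frac ba\mu$ with coprime integers $0<a<b$. The function*
$$G(x)=\sum_{n\ge0}s\!\left(\frac{a^nx}{b^{n+1}}\right)$$
*is $1$-periodic, and $s(x)=G(bx)-G(ax)$ for all $x$.*

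The sum is locally finite because $s$ vanishes near $0$. So $G$ is an even, integer-valued step function, averaged at its jumps, and it jumps only where $e^{2\pi ix}$ is algebraic. The identity $s(x)=G(bx)-G(ax)$ holds by telescoping. What has to be proved about $G$ is its periodicity.

Section 4 derives the applications [CD, Theorems 1.7, 1.8 and 1.10]. Our proof bypasses the homological theorem on cut-open null-bordisms [CD, Theorem 1.9], but the appendix gives a short proof of that too. The sufficient condition for $1.5$-solvability [CD, Theorem 1.6] is an independent construction and is not treated here.

### Standard facts used

A character $\theta\colon H_1(Z)\to\mathbb R/\mathbb Z$ of a $4$-manifold $Z$ defines a unitary local system $\mathbb C_\theta$. The image of $H_2(Z;\mathbb C_\theta)$ in $H_2(Z,\partial Z;\mathbb C_\theta)$ carries a nonsingular Hermitian intersection form, with signature $\operatorname{sign}_\theta Z$. Put
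$$d(Z,\theta)=\operatorname{sign}_\theta Z-\operatorname{sign}Z.$$
Complex conjugation shows that $d(Z,-\theta)=d(Z,\theta)$. Besides duality and Novikov additivity, the proof of Theorems 1 and 2 uses three standard facts.

**(F1)** The number $d(Z,\theta)$ depends only on $\partial Z$ and the restriction of $\theta$ to it [APS, Theorem 2.4]. See also the bordism argument in [CNT, §2.2].

**(F2)** $M_J$ bounds a $4$-manifold $X$ with $H_1(M_J)\cong H_1(X)$ by inclusion. If $\theta$ sends the meridian to $x\in\mathbb R/\mathbb Z$, then $d(X,\theta)=s(x)$, with finitely many exceptions $x$ [COT2, §5].

**(F3)** The oriented bordism group $\Omega_3(T^r)$ of a torus is $H_3(T^r)=\bigwedge^3\mathbb Z^r$. This follows from $\Omega_1=\Omega_2=\Omega_3=0$.

## 2. The signature sums are bounded

Let $V$ be a non-degenerate $1.5$-null-bordism for $J$, and put $A=\mathcal A(V)$. We write $\beta_i$ for Betti numbers and $\beta_i^\theta$ for twisted Betti numbers.

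Since $\partial V$ is connected and $H_1(\partial V)\to H_1(V)\cong\mathbb Z$ is zero, duality shows that $\beta_3(V)=1$ and that $H_2(\partial V;\mathbb Q)$ injects into $H_2(V;\mathbb Q)$. Hence
$$\chi(V)=\dim\frac{H_2(V;\mathbb Q)}{H_2(\partial V;\mathbb Q)}+\beta_1(\partial V)-1. \tag{1}$$
In our case $\chi(V)=2k$. Also $\operatorname{sign}V=0$, because the $L_j$ span a half-dimensional isotropic subspace.

As $\beta_1(V)=1$, the Wang sequence shows that $t-1$ is surjective on the finitely generated $\mathbb Q[t^{\pm1}]$-module $A$. So $A$ is a torsion module and $\dim_{\mathbb Q}A<\infty$. This argument is Milnor's [M].

Give the compact group $\widehat A=\operatorname{Hom}(A,\mathbb R/\mathbb Z)$ its Haar probability measure. The restriction of $\theta\in\widehat A$ to any subgroup $\mathbb Z^r\subset A$ is uniformly distributed on the dual torus.

**Proposition 3.** *There is a constant $C$ such that, for every $N\geq 1$ and almost every $\theta\in\widehat A$,*
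$$\Bigl|\sum_{i=0}^{N-1}s\bigl(\theta(t^i\mu)\bigr)\Bigr|\le C.$$

*Proof.* We write $O(1)$ for quantities bounded independently of $N$ and $\theta$.

**Step 1: a long piece of the cover.** Choose a smooth map $\psi\colon V\to\mathbb R/\mathbb Z$ inducing an isomorphism on $H_1$. It is null-homotopic on $\partial V\cup\bigcup_j(L_j\cup D_j)$, so we may take it to be a nonzero constant there. We may also assume that $0$ is a regular value. Put $\Sigma=\psi^{-1}(0)$.

Lift $\psi$ to $\widetilde\psi\colon\widetilde V\to\mathbb R$. We arrange that $\widetilde\psi\circ t=\widetilde\psi+1$ and that the copy of $M_J$ carrying $\mu$ lies over $(0,1)$. Let
$$Z=\widetilde\psi^{-1}[0,N].$$
Then $\partial Z$ consists of $\Sigma$, $-\Sigma$, and $N$ copies of $M_J$ with meridians $\mu,t\mu,\dots,t^{N-1}\mu$. The manifold $Z$ contains $N$ lifts of each $L_j\cup D_j$. Additivity gives
$$\chi(Z)=N\chi(V)=2kN,\qquad \operatorname{sign}Z=N\operatorname{sign}V=0.$$
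The Mayer–Vietoris sequence for $Z$ and the closure of its complement in $\widetilde V$ gives
$$\beta_1(Z)\le\dim A+2\beta_1(\Sigma)=O(1).$$

**Step 2: $\operatorname{sign}_\theta Z=O(1)$.** Each $\theta\in\widehat A$ restricts to a character of $Z$. For any subcomplex $Z'\subset Z$ and almost every $\theta$,
$$\beta_i^\theta(Z,Z')\le\beta_i(Z,Z'). \tag{2}$$
Indeed, the minors of the twisted cellular boundary matrices are trigonometric polynomials on a torus, and one that is nonzero at $\theta=0$ is nonzero almost everywhere.

In particular $\beta_1^\theta(Z)=O(1)$. Almost every $\theta$ is nonzero on each $t^i\mu$, so only the two copies of $\Sigma$ contribute to $\beta_0^\theta(\partial Z)$. Therefore
$$\beta_3^\theta(Z)=\beta_1^\theta(Z,\partial Z)\le\beta_1^\theta(Z)+\beta_0^\theta(\partial Z)=O(1).$$
The Euler characteristic now gives $\beta_2^\theta(Z)=2kN+O(1)$.

Let $L\subset Z$ be the union of the $kN$ lifts of the $L_j$, and consider the exact sequence
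$$H_3(Z,\partial Z)\to H_3(Z,\partial Z\cup L)\to H_2(L)\to H_2(Z,\partial Z).$$
Over $\mathbb Q$ the last map is injective, as one sees by intersecting with the lifts of the $D_j$. By (2),
$$\beta_3^\theta(Z,\partial Z\cup L)\le\beta_3(Z,\partial Z\cup L)\le\beta_3(Z,\partial Z)=\beta_1(Z)=O(1).$$
So over $\mathbb C_\theta$ the last map has a kernel of dimension $O(1)$. Its domain is $\mathbb C^{kN}$, because $\theta$ is trivial on $L$. Its image is isotropic, because the components of $L$ are disjoint and have self-intersection zero.

Thus the twisted intersection form is a nonsingular form of dimension at most $2kN+O(1)$ with an isotropic subspace of dimension $kN-O(1)$. Its signature is $O(1)$, and so $d(Z,\theta)=O(1)$.

**Step 3: capping off.** Choose $\varphi\colon\Sigma\to T^r$ inducing an isomorphism from $H_1(\Sigma)/\text{torsion}$ to $\mathbb Z^r$. Negation acts as $-1$ on $H_3(T^r)$. By (F3), $(\Sigma,\varphi)\sqcup(\Sigma,-\varphi)$ bounds a $4$-manifold $U$ over $T^r$.

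Hence, for every character $\xi$ of $\Sigma$ that kills torsion, $(\Sigma,\xi)\sqcup(\Sigma,-\xi)$ bounds this one manifold $U$ with a suitable character. All the numbers $|d(U,\cdot)|$ are at most twice the number of $2$-cells of $U$.

The restrictions of $\theta$ to the two copies of $\Sigma$ kill torsion, since they factor through $A$. So $(Z,\theta)\sqcup(Z,-\theta)$ has the same boundary, with the same character, as the disjoint union of $U$, $-U$ and $2N$ copies of $X$. By (F1) and (F2), for almost every $\theta$,
$$2d(Z,\theta)=2\sum_{i=0}^{N-1}s\bigl(\theta(t^i\mu)\bigr)+O(1).$$
The left side is $O(1)$ by Step 2. ∎

Cutting along $\Sigma$ and using generic abelian characters are ideas of [CD]. Step 2 is a commutative version, with bounded error, of the rank count in [COT1, §4].

## 3. Proof of Theorems 2 and 1

We split $s$ into a telescoping part and a part with orthogonal iterates. This is Gordin's method [G]. The alternative in Theorem 1 parallels the one known for lacunary sums $\sum f(\lambda^nx)$; see [K, F].

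*Proof of Theorem 2.* For a bounded measurable $1$-periodic function $f$, define functions on $\widehat A$ by
$$f_i(\theta)=f(\theta(t^i\mu)),\qquad S_Nf=f_0+\dots+f_{N-1}.$$
The functions $e_v(\theta)=e^{2\pi\sqrt{-1}\,\theta(v)}$, for $v\in A$, are orthonormal in $L^2(\widehat A)$, and
$$f_i=\sum_{n\in\mathbb Z}\hat f(n)\,e_{nt^i\mu}. \tag{3}$$
By Proposition 3, $S_Ns=O(1)$ almost everywhere. Integrating gives $N\hat s(0)=O(1)$, so $s$ has mean zero.

By (3), $s_i$ and $s_j$ are therefore orthogonal unless $t^{i-j}\mu\in\mathbb Q\mu$. They are equal if $t^{i-j}\mu=\pm\mu$, since $s$ is even. If every pair were orthogonal or equal, then $\|S_Ns\|_2^2\ge N\|s\|_2^2$, which would force $s=0$. So $p$ exists and $t^p\mu\ne\pm\mu$. After inverting $t$ if necessary, $t^p\mu=\pm\frac ba\mu$ with $0<a<b$ coprime.

**The splitting.** Define operators on $1$-periodic functions by
$$Pf(x)=\frac1b\sum_{r=0}^{b-1}f\Bigl(\frac{x+r}b\Bigr),\qquad Qf(x)=f(ax).$$
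Both preserve evenness. They commute, because multiplication by $a$ permutes the residues modulo $b$. Also $\widehat{Pf}(n)=\hat f(bn)$.

The value $P^ns(x)$ is a Riemann sum for $\int_0^1s=0$ over $b^n$ equally spaced points. Hence $|P^ns|\le b^{-n}\operatorname{Var}(s)$, where $\operatorname{Var}$ is the variation over one period. So the series
$$g=\sum_{n\ge0}Q^nP^{n+1}s$$
converges uniformly. As a uniform limit of even periodic step functions, $g$ is bounded, even and $1$-periodic, and it has a limit $c$ as $x\to0$. Put
$$h(x)=s(x)-g(bx)+g(ax).$$
Then $Ph=Ps-g+QPg=0$, so $\hat h(n)=0$ whenever $b\mid n$.

**The remainder $h$ vanishes.** Since $bt^i\mu=\pm at^{i+p}\mu$ and $g$ is even, the terms involving $g$ in $S_Nh$ cancel, except for at most $2p$ of them. Thus $S_Nh=O(1)$ almost everywhere.

On the other hand, suppose that $nt^i\mu=n't^j\mu$ with $i>j$ and $n,n'$ nonzero integers. By minimality of $p$, we have $i-j=rp$ with $r\ge1$. Then $nb^r=\pm n'a^r$, so $b\mid n'$ and $\hat h(n')=0$. By (3), the $h_i$ are pairwise orthogonal. Therefore
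$$N\|h\|_2^2=\|S_Nh\|_2^2=O(1),$$
and $h=0$ almost everywhere.

**Periodicity of $G$.** We now have $g(x)-g(ax/b)=s(x/b)$ for almost every real $x$. Iterating,
$$g(x)-g\bigl((a/b)^Nx\bigr)=\sum_{n=0}^{N-1}s\Bigl(\frac{a^nx}{b^{n+1}}\Bigr).$$
Letting $N\to\infty$ gives $g-c=G$ almost everywhere. So $G(x+1)=G(x)$ almost everywhere. Both sides are step functions averaged at their jumps, so they agree everywhere. ∎

*Proof of Theorem 1.* If $\sigma_J=0$, take $g=0$. Otherwise Theorem 2 gives $t^p\mu=\lambda\mu$ with $\lambda\in\mathbb Q^\times$, so $\delta$ divides $t^p-\lambda$. This proves part 1.

For part 2, let $\tau$ be a root of $\delta$. The integers $n$ with $\tau^n\in\mathbb Q$ form the group $q\mathbb Z$. Hence $p=qr$ and $\lambda=(b'/a')^r$ for some $r\geq1$. Put
$$\ell=\gcd(a',b'),\qquad u=|a'|/\ell,\qquad v=|b'|/\ell.$$
Then $\{a,b\}=\{u^r,v^r\}$. With the appropriate overall sign, the even periodic function
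$$G_1(x)=\pm\sum_{j=0}^{r-1}G(u^{r-1-j}v^jx)$$
satisfies $G_1(vx)-G_1(ux)=s(x)$. Replacing $x$ by $\ell x$ gives $s(\ell x)=G_1(b'x)-G_1(a'x)$. Take $g(e^{2\pi ix})=G_1(x)$. This is an integer-valued step function whose jumps are at algebraic numbers. ∎

**Remark 4.** Here is why $q$ must be minimal. The slice knots of [CD1] give, by the construction in Corollary 5 below, examples with $\sigma_J\ne0$ and $\delta=t-2$. This $\delta$ divides $t^q-2^q$ for every $q$. An identity $s(\ell x)=g(2^qx)-g(x)$, with $g$ periodic and integrable, gives by telescoping
$$\sum_{j\in\mathbb Z}\hat s(2^{qj}n)=0\qquad(n\neq0),$$
where coefficients at non-integers are read as zero. Since $\hat s(n)=O(1/|n|)$, such identities for all $q$ would force $s=0$.

## 4. The applications

The null-bordisms below are essentially those of [CHL] and [CD]. We include their constructions for completeness.

In both cases we enlarge a $1.5$-solution $Y$, which has $\chi(Y)=2k$, to a manifold $V$ with $\partial V=M_J$. It suffices to check that $H_1(Y)\to H_1(V)$ is an isomorphism, that $H_1(M_J)\to H_1(V)$ is zero, and that $\chi(V)=\chi(Y)$. Indeed, the surfaces in $Y$ remain independent in $V$ by their intersection numbers, and by (1) they then form a $1.5$-system in $V$.

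A derivative $J$ of a genus one knot $K$ is *associated* to $Y$ if its lift spans the kernel of $\mathcal A(M_K)\to\mathcal A(Y)$.

**Corollary 5** ([CD, Theorem 1.7], sharpened). *Let $K$ have a genus one Seifert surface $F$, with $\Delta_K\doteq(mt-(m+1))((m+1)t-m)$ and $m\notin\{0,-1\}$. Let $J\subset F$ be a derivative associated to a $1.5$-solution $Y$. Then*
$$\sigma_J(\omega)=g(\omega^{m+1})-g(\omega^m)\quad\text{for all }\omega,$$
*where $g$ is an integer-valued step function whose jumps are at algebraic numbers.*

*Proof.* Attach a zero-framed $2$-handle to $Y$ along $J$. Surgery on $J$ compresses $F$ to a disc, so the new boundary is $M_J\#(S^1\times S^2)$. Attach a $3$-handle along the $S^2$ to obtain $V$. Then $\chi(V)=\chi(Y)$, and $\partial V=M_J$ still contains the exterior $E$ of $F$ in $S^3$. Since $J$ vanishes in $H_1(Y)$ and in $\mathcal A(Y)$, we have $H_1(V)=H_1(Y)$ and $\mathcal A(V)=\mathcal A(Y)$.

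Let $\gamma\subset F$ be a curve meeting $J$ once. By the form of $\Delta_K$, its two push-offs link $J$ with linking numbers $m$ and $m+1$, up to order and a common sign. So they generate $H_1(M_J)$. They vanish in $H_1(Y)$, so $V$ is a $1.5$-null-bordism. Their lifts differ by a generating deck transformation, so
$$(m+1)\mu=mt^{\pm1}\mu.$$

The module $\mathcal A(M_K)$ has dimension two, so its map to $\mathcal A(V)$ is nonzero. It is generated by $H_1(E)$, whose map to $\mathcal A(V)$ factors through $H_1(M_J)$. Hence $\mu\neq0$. If $\sigma_J=0$, take $g=0$. Otherwise apply Theorem 2, with $p=1$ and $\{a,b\}=\{|m|,|m+1|\}$, and take $g(e^{2\pi ix})=\pm G(x)$. ∎

Cooper's condition [CD, Theorem 1.8] follows at once. Let $\omega$ have order $n$ prime to $m(m+1)$, let $z\equiv(m+1)/m \pmod n$, and put $\omega_j=\omega^{z^j}$. Then $\omega_j^{m+1}=\omega_{j+1}^m$, so the sum of $\sigma_J(\omega_j)$ over one period telescopes to zero.

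**Corollary 6** ([CD, Theorem 1.10]). *Let $R$ be a slice knot and $\eta$ an unknotted curve in its complement with $\operatorname{lk}(R,\eta)=0$. Suppose that the annihilator of $\eta$ in $\mathcal A(M_R)$ is coprime to every binomial $a't^q-b'$ with $a',b',q$ nonzero. Suppose also that for every Lagrangian $\Lambda$ of the Blanchfield form there is a slice disc exterior $Y'$ for $R$ with*
$$\eta\notin\Lambda+\Lambda',\qquad\text{where }\Lambda'=\ker\bigl(\mathcal A(M_R)\to\mathcal A(Y')\bigr).$$
*If the satellite $K=R_\eta(J)$ is $1.5$-solvable, then $\sigma_J=0$.*

*Proof.* Let $E$ be the exterior of $\eta$ in $M_R$. Then $M_K$ is the union of $E$ and the exterior of $J$. The module $H_1(\widetilde E;\mathbb Q)$ maps onto both $\mathcal A(M_K)$ and $\mathcal A(M_R)$, in each case with kernel generated by the meridian of $\eta$. The resulting identification of these two modules preserves the Blanchfield form [LM].

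Let $Y$ be a $1.5$-solution for $K$. The kernel $\Lambda$ of $\mathcal A(M_K)\to\mathcal A(Y)$ is Lagrangian [COT1, Theorem 4.4]. Choose $Y'$ as in the hypothesis, and put $V=Y\cup_E-Y'$.

Then $\partial V=M_J$, with meridian a longitude of $\eta$. This curve is null-homologous in $V$. We have $\chi(V)=\chi(Y)$ because $\chi(Y')=\chi(E)=0$. Mayer–Vietoris gives $H_1(V)=H_1(Y)$ and
$$\mathcal A(V)=\bigl(\mathcal A(Y)\oplus\mathcal A(Y')\bigr)\big/\{(v,-v):v\in\mathcal A(M_R)\}.$$
So the kernel of $\mathcal A(M_R)\to\mathcal A(V)$ is $\Lambda+\Lambda'$, and the image $\mu$ of $\eta$ is nonzero. The annihilator of $\mu$ divides that of $\eta$, so part 1 of Theorem 1 applies. ∎

## Appendix. The cut-open theorem

Nothing above depends on this appendix. It reproves [CD, Theorem 1.9], which is the case $k=0$ of (a) and (b) below, together with the refinements in [CD, §3].

Let $V$ be a connected $4$-manifold whose boundary $M$ is zero surgery on a link, with $H_1(M)\to H_1(V)\cong\mathbb Z$ zero. Let $L_j,D_j$ satisfy the first two conditions for a $1.5$-system. Let $\Sigma$ be a closed $3$-manifold in the interior, dual to the generator of $H_1(V)$ and disjoint from these surfaces. Put $W=V\smallsetminus\nu\Sigma$.

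Let $\phi\colon\pi_1V\to\Gamma$ be a homomorphism to a poly-torsion-free-abelian group. Let $\mathcal K$ be the skew field of fractions of $\mathbb Q\Gamma$, and write $\beta_i^\Gamma$ for Betti numbers over $\mathcal K$. Put $\mathcal H(Z)=H_2(Z;\mathcal K)/H_2(\partial Z;\mathcal K)$.

**Proposition 7.** *Assume that $\phi$ is trivial on $\pi_1M$ or that $\beta_1^\Gamma(M)=\beta_1(M)-1$.*

- *(a) If the $L_j,D_j$ form an integral basis of $H_2(V)/H_2(M)$, they form one of $H_2(W)/H_2(\partial W)$.*
- *(b) If $\phi$ kills every $\pi_1L_j$ and $\pi_1D_j$, then lifts of these surfaces form a basis of $\mathcal H(W)$.*
- *(c) If $\phi$ kills every $\pi_1L_j$, then lifts of the $L_j$ span a half-dimensional subspace of $\mathcal H(W)$.*

*Parts (b) and (c) also hold over the skew field of any subgroup containing $\phi(\pi_1W)$.*

*Proof.* (a) The surfaces are independent by their intersection numbers. They span because the kernel of $H_2(W)\to H_2(V)$ comes from $H_3(V,W)\cong H_3(\Sigma\times I,\Sigma\times\partial I)$, and so is carried by $\partial W$.

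For the rest we use [COT1, Propositions 2.9 and 2.11]: a finite connected complex with a nontrivial $\Gamma$-coefficient system has $\beta_0^\Gamma=0$ and $\beta_1^\Gamma\le\beta_1-1$.

First, $\dim\mathcal H(V)=2k$. This is clear if $\phi$ is trivial. Otherwise $\beta_0^\Gamma(V)=\beta_1^\Gamma(V)=0$. By duality, $H_2(M;\mathcal K)$ injects into $H_2(V;\mathcal K)$, and $\beta_3^\Gamma(V)=\beta_0^\Gamma(M)$. Then (1) and the assumption give
$$\dim\mathcal H(V)=\chi(V)+\beta_0^\Gamma(M)-\beta_1^\Gamma(M)=2k.$$

Let $B$ be the image of $H_2(W;\mathcal K)$ in $\mathcal H(V)$. The intersection form of $W$ is pulled back from the nonsingular form on $\mathcal H(V)$, and $\mathcal H(W)$ is the quotient by its radical. Hence
$$\mathcal H(W)\cong B/(B\cap B^\perp).$$

(b) The $2k$ lifts lie in $B$ and are independent by their intersection numbers. So they form a basis of $B=\mathcal H(V)\cong\mathcal H(W)$.

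(c) The lifts of the $L_j$ are independent in $\mathcal H(V)$. This is clear if $\phi$ is trivial. Otherwise put $L=\bigcup L_j$. The meridian of $L_j$ bounds the punctured $D_j$, so $\beta_1(V\smallsetminus\nu L)=1$. Hence
$$H_3(V,M\cup L;\mathcal K)\cong H^1(V\smallsetminus\nu L;\mathcal K)=0,$$
and $H_2(L;\mathcal K)$ injects into $H_2(V,M;\mathcal K)$.

The lifts therefore span a subspace $\Lambda=\Lambda^\perp$ contained in $B$. It follows that $B^\perp\subset\Lambda\subset B$, and $\Lambda/B^\perp$ has half the dimension of $B/B^\perp$.

The last assertion holds because extension of scalars between skew fields preserves dimensions. ∎
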